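\documentclass[prd, aps, preprint, nofootinbib, 11pt]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bd}{{\bf d}}

\begin{document}

\begin{center}
{\large\bf Moving probes and the noise correlation in models of gravity induced decoherence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\noindent The decoherence models of K\'arolyh\'azy [K-model] and of Di\'osi [D-model] each represent a minimal spacetime uncertainty by a stochastic potential. It is known that K\'arolyh\'azy's uncertainty bound, imposed on a probe at rest, leaves the noise correlation undetermined. We impose it on uniformly moving probes as well, and obtain three results for stationary and homogeneous noise. (i) If the bound holds exactly for probes whose size equals the uncertainty, in an arbitrarily small range of velocities, then the only isotropic noise without a spatially uniform part is that of the D-model. Both the whiteness in time and the Newtonian kernel follow. (ii) If the bound holds only up to constant factors, the phase variance is at most a constant times the sum of the D-model value and a time independent term of the K-model form. This estimate is optimal. When all Galilean velocities are admitted, the bound implies Di\'osi's bound and fixes the decoherence time up to a constant factor. (iii) If the bound is imposed on moving point probes, every noise that is separable in space and time must be spatially uniform. For any other noise, the loss of visibility in a closed interferometer has a ceiling that does not depend on how long the superposition is held.

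\newpage

\section{Introduction}

\noindent How much does a limit on the measurability of spacetime tell us about the fate of a quantum superposition? The question arises in attempts to attribute the classical behaviour of large objects to gravity \cite{RMP,BGU}. One first argues that a quantum probe cannot determine the geometry beyond a certain accuracy. One then postulates a stochastic potential which reproduces this inaccuracy, and computes the decoherence it causes. The procedure is predictive only to the extent that the first step fixes the second.

Two such models have been studied in detail. In the K-model \cite{K66,Frenkel}, a world line of length $s=cT$ has an uncertainty
\begin{equation}
\Delta s^3\sim l_p^2\,s,\qquad l_p^2=\hbar G/c^3,
\label{kbound}
\end{equation}
and the noise consists of random waves travelling at the speed of light. In the D-model \cite{DL87,D87} one starts from the uncertainty of the Newtonian field. For a probe of size $R$ this amounts to \cite{DL89}
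\begin{equation}
\Delta s^2\sim l_p^2\,s/R,
\label{dbound}
\end{equation}
and the noise is taken to be white in time. The predictions of the two models differ by many orders of magnitude.

Bera, Donadi, Lochan and Singh \cite{BDLS} traced this difference to the noise. They observed that (\ref{dbound}) turns into (\ref{kbound}) for the optimal probe size $R\sim\Delta s$, and on this ground regarded the bounds as equivalent. They also gave a family of correlations which all lead to (\ref{kbound}). They concluded that some further criterion is needed to select the noise, and left open what it should be.

Later work has explored this freedom. The original K-model predicts far too much radiation from charges \cite{DL93}. Figurato, Bassi and Donadi \cite{FBD} therefore determined the condition which (\ref{kbound}) places on a general stationary correlation, for a point probe at rest. It fixes the frequency spectrum at one point and leaves the spatial dependence free. For a separable correlation with a Gaussian spatial factor of width $R_K$, they found that radiation data and effective localization together allow $0.11\ {\rm m}\le R_K\le1.98$ m. Bortolotti {\it et al.} \cite{VIP} have since obtained $R_K>4.64$ m, which excludes this choice. Their result does not cover general correlations.

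In all these determinations of the noise the probe is at rest. The thought experiments behind the bounds, however, can be performed in any inertial frame. A noise which represents their outcome should therefore give the same uncertainty for a probe in uniform motion. We show that this requirement supplies the criterion sought in \cite{BDLS}.

Related ideas have appeared before. Di\'osi and Luk\'acs applied a cube-root law to a configuration of several geodesics in order to criticize it \cite{DL96}. Invariance of the whole correlation function has been imposed on collapse models \cite{BG}, and it is known that coloured noise selects a frame \cite{Adler}. We assume no boost invariance of the correlation. We constrain a single variance for each duration and velocity, and for most of the paper only its order of magnitude. Tilloy and Di\'osi \cite{TD} have arrived at the kernel of the D-model by another route, minimizing decoherence within a class of Markovian models. Here the Markov property is a conclusion.

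The paper is organized as follows. Section II writes both bounds for a general noise and a moving probe. Section III shows that the exact form of (\ref{kbound}), with $R=\Delta s$, determines the noise. Section IV finds what remains true when the bound holds only up to constant factors. Section V treats point probes, which is the setting of \cite{K66,FBD,VIP}. Section VI collects the conclusions and their limitations.

\section{A brief review of the two bounds, and their extension to moving probes}

As in both models, we work at Newtonian order, with $g_{00}=1+2\phi/c^2$. The potential $\phi$ is real and has zero mean, and its correlation is invariant under translations in space and time. By the Bochner--Schwartz theorem,
\begin{equation}
\langle\phi(\bx,t)\phi(\bx',t')\rangle=\int e^{i\bk\cdot(\bx-\bx')-i\omega(t-t')}\,d\mu(\bk,\omega),
\end{equation}
where $\mu$ is a positive measure, even under $(\bk,\omega)\to(-\bk,-\omega)$. To ensure that extended probes have finite variance we assume that, for some integer $n\ge0$,
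\begin{equation}
\int\frac{d\mu}{(1+k^2)^n(1+\omega^2)}<\infty,\qquad k=|\bk|.
\label{growth}
\end{equation}
The noises of \cite{K66,D87,FBD} all satisfy this condition. We call the restriction of $\mu$ to $\bk=0$ the {\it uniform part}. It describes a potential which is the same everywhere and causes no decoherence.

The probe is a Gaussian packet with density proportional to $e^{-x^2/2R^2}$, and $R=0$ denotes a point probe. Let $\phi_R$ be the potential averaged over this profile. If the probe moves with velocity $\bv$ for a time $T$, the random part of the length of its world line is $c^{-1}\int_0^T\phi_R(\bv t,t)\,dt$. Hence
\begin{equation}
c^2\Delta s^2=V(R,T,\bv)\equiv\int e^{-k^2R^2}F_T(\omega-\bk\cdot\bv)\,d\mu,
\label{V}
\end{equation}
where
\begin{equation}
F_T(\Omega)=\frac{4\sin^2(\Omega T/2)}{\Omega^2}=\int_{-T}^{T}(T-|t|)\,e^{i\Omega t}\,dt.
\label{F}
\end{equation}
It is convenient to define
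\begin{equation}
\ell(T)=(l_p^2cT)^{1/3},\qquad Q(R,T,\bv)=\frac{R\,\Delta s^2}{l_p^2\,s}=\frac{R\,V(R,T,\bv)}{\hbar GT}.
\end{equation}
Note that $c^2\ell(T)^2=\hbar GT/\ell(T)$. The bound (\ref{dbound}) says that $Q\sim1$ for all $R$ and $T$. The bound (\ref{kbound}), read with $R\sim\Delta s$ as in \cite{BDLS}, says that $Q\sim1$ on the single curve $R=\ell(T)$. The first statement contains the second, but the converse is not automatic.

The noise of the D-model is
\begin{equation}
\langle\phi(\bx,t)\phi(\bx',t')\rangle=\sqrt{\pi}\,q\;\frac{\hbar G}{|\bx-\bx'|}\,\delta(t-t'),
\label{dnoise}
\end{equation}
with $q$ a positive number. The mean of $|\bx-\bx'|^{-1}$ over two copies of the probe profile is $1/(\sqrt\pi R)$, so this noise has $Q=q$ for all $R$, $T$ and $\bv$.

We measure decoherence by the phase variance, as in \cite{K66,BDLS}. Consider a body of mass $m$ and Gaussian width $R$, held for a time $T$ in a superposition of two positions separated by $\bd$. Half the variance of the relative phase is
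\begin{equation}
\Gamma=\frac{m^2}{\hbar^2}\int e^{-k^2R^2}\,(1-\cos\bk\cdot\bd)\,F_T(\omega)\,d\mu.
\label{Gamma}
\end{equation}
For Gaussian noise the coherence is multiplied by $e^{-\Gamma}$. For any noise the factor has modulus at least $1-\Gamma$, because $\cos x\ge1-x^2/2$. If the noise is isotropic, $\cos\bk\cdot\bd$ may be replaced by $\sin(kd)/kd$, and we shall use
\begin{equation}
\tfrac17\min(1,x^2)\le1-\frac{\sin x}{x}\le2\min(1,x^2).
\label{sinc}
\end{equation}
With $\rho=\max(R,d)$, the values of $\Gamma$ characteristic of the two models are
\begin{equation}
\Gamma_D=\frac{Gm^2T}{\hbar R}\,\frac{d^2}{\rho^2},\qquad
\Gamma_K=\Big(\frac{mc}{\hbar}\Big)^2l_p^{4/3}\,\frac{d^2}{\rho^{4/3}}.
\label{GDGK}
\end{equation}
Solving $\Gamma_K=1$ for $d$ gives the coherence lengths of the K-model quoted in \cite{BDLS}. Solving $\Gamma_D=1$ with $T=md^2/\hbar$ gives those of the D-model. We write $\asymp$ for equality up to positive constant factors.

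Probes at rest give very little information about $\Gamma$. To see this, take
\begin{equation}
d\mu\propto\frac{\hbar G}{k^2}\Big(\frac{|\omega|}{l_p^2c\,k^3}\Big)^{\beta}d^3k\,d\omega,\qquad-1<\beta<\tfrac13.
\label{family}
\end{equation}
The case $\beta=0$ is (\ref{dnoise}). Rescaling $k$ and $\omega$ in (\ref{V}) and (\ref{Gamma}), and using (\ref{sinc}), we find for a suitable normalization
\begin{equation}
Q(R,T,0)=\big[R/\ell(T)\big]^{3\beta},\qquad\Gamma\asymp\big[R/\ell(T)\big]^{3\beta}\,\Gamma_D,
\end{equation}
with constants depending on $\beta$. Every member of this family obeys (\ref{kbound}) exactly at rest. Yet $R/\ell(T)\approx10^{16}$ for $R=10\,\mu$m and $T=10^{-2}$ s, so their predictions are entirely different.

\section{The exact bound and the noise correlation}

We now show that arbitrarily slow motion of the probe removes this freedom.

{\it Let the noise be isotropic and have no uniform part. Let $q>0$, $v_0>0$ and $0<T_*\le\infty$. Then
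\begin{equation}
Q(\ell(T),T,\bv)=q\qquad\text{for all }0<T<T_*,\ |\bv|<v_0
\label{exact}
\end{equation}
holds if and only if the correlation equals (\ref{dnoise}) for all $\bx,\bx'$ and all $|t-t'|<T_*$.}

For $q=1$, Eqn. (\ref{exact}) is the relation $\Delta s^3=l_p^2s$ with $R=\Delta s$. We have already seen that (\ref{dnoise}) implies (\ref{exact}), and that computation involves only time differences up to $T$. The difficulty in the converse is that each duration comes with just one probe size, so we cannot differentiate with respect to $T$ at fixed $R$. We shall instead turn (\ref{exact}) into a singular Volterra equation. In this section we use units in which $l_p^2c=1$, so that $\ell(T)=T^{1/3}$.

First we extend (\ref{exact}) to all velocities. For complex $z$ we have $|F_T(z)|\le C_Te^{T|{\rm Im}\,z|}/(1+|z|^2)$. For complex $\bv$ with $|\bv|\le r$ it follows that
$$|F_T(\omega-\bk\cdot\bv)|\le2C_T\,e^{Trk}\,\frac{1+r^2k^2}{1+\omega^2}.$$
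By (\ref{growth}) and the Gaussian factor in (\ref{V}), $V(\ell(T),T,\bv)$ is an entire function of $\bv$. It is constant on a real ball, and hence everywhere.

Next we pass to the variable $\bp=\bk t$, which is conjugate to $\bv$. Fix $0<p_1<p_2$ and a finite $t_1<T_*$. Constants in this section may depend on these numbers and on $\mu$. Let ${\cal S}$ be the space of smooth functions $\theta(\bp,t)$, $t>0$, which vanish unless $p_1\le p\le p_2$ and $t\le t_1$, and which vanish with all their derivatives faster than any power as $t\to0$. Define
\begin{equation}
\Lambda(\theta)=\int d\mu\int_0^\infty e^{i\omega t}\,\theta(\bk t,t)\,dt.
\end{equation}
Our aim is to prove that $\Lambda=0$ on ${\cal S}$. Two integrations by parts in $t$ gain a factor $(1+\omega^2)^{-1}$ at the cost of a factor $1+k^2$. On the support of the integrand, $t^2\le C/(1+k^2)$. Thus (\ref{growth}) gives
\begin{equation}
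\int d\mu\,\Big|\int_0^\infty e^{i\omega t}\theta(\bk t,t)\,dt\Big|\le C\sup t^{-N}|\partial^{\le2}\theta|,\qquad N=2n+2,
\label{cont}
\end{equation}
where $\partial^{\le2}$ runs over all derivatives in $(\bp,t)$ of order at most two. The same estimate holds for a continuous $\theta$ which is smooth up to some $t=T$ and zero beyond it, since the one boundary term obeys the same bound.

Let $\chi(\bp)=\int g(\bv)e^{-i\bp\cdot\bv}d^3v$ be smooth and supported in $p_1\le p\le p_2$. Since $\int g\,d^3v=\chi(0)=0$ and $V$ is constant in $\bv$, we have $\int gV\,d^3v=0$. By (\ref{F}) this reads
$$\int d\mu\;e^{-k^2T^{2/3}}\int_{-T}^T(T-|t|)\,e^{i\omega t}\chi(\bk t)\,dt=0.$$
Positive and negative $t$ contribute equally, because $\mu$ is even. We write $k=p/t$ and replace $\chi$ by $\chi\exp(p^2T^{-4/3})$. The result is
\begin{equation}
\Lambda(\chi J_T)=0\qquad(0<T\le t_1),
\label{volterra}
\end{equation}
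where $J_T=0$ for $t>T$, and for $t\le T$
\begin{equation}
J_T(\bp,t)=(T-t)\,e^{-y},\qquad y=p^2T^{2/3}\Big(\frac1{t^2}-\frac1{T^2}\Big).
\end{equation}

We now invert this kernel approximately. Put $\lambda=2p^2T^{-7/3}$ and $z=t/T$. Then $\partial_Ty=\lambda+2y/3T$ and $\lambda(T-t)=2yz^2/(1+z)$. For $T>t$ it follows that
\begin{eqnarray}
(\partial_T+\lambda)J_T&=&e^{-y}\Big[1-\tfrac23y(1-z)\Big],\\
(\partial_T+\lambda)^2J_T&=&-\frac{2y\,e^{-y}}{3T}\Big[1+z+\frac{2z^2}{1+z}+\tfrac23(1-z)(1-y)\Big]\equiv L_T.
\label{L}
\end{eqnarray}
At $T=t$ the three functions $J_T$, $(\partial_T+\lambda)J_T$ and $L_T$ equal $0$, $1$ and $0$. Given $\theta\in{\cal S}$, set $\xi(\bp,T)=(\lambda-\partial_T)^2\theta(\bp,T)$, which also lies in ${\cal S}$. Integrating by parts twice,
\begin{equation}
\int_t^{t_1}\xi(\bp,T)J_T(\bp,t)\,dT=\theta+{\cal L}\theta,\qquad
({\cal L}\theta)(\bp,t)\equiv\int_t^{t_1}L_T(\bp,t)\,\theta(\bp,T)\,dT.
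\label{param}
\end{equation}

To estimate these kernels, note that for $t\le T\le t_1$ and $p_1\le p\le p_2$,
$$y\ge p_1^2t_1^{-4/3}\Big(\frac{T^2}{t^2}-1\Big),\qquad y\ge p_1^2t_1^{-1/3}\,\frac{T-t}{t^2}.$$
With $\sigma=p_1^2t_1^{-1/3}/4$, we therefore have for every $j\ge0$
\begin{equation}
e^{-y/2}\le C_j\,(t/T)^j\,e^{-\sigma(T-t)/t^2}.
\label{decay}
\end{equation}
A $\bp$-derivative of $J_T$ or $L_T$ produces only further powers of $y$. A $t$-derivative costs in addition at most a factor $Ct^{-3}$. A derivative of order $i$ in $t$, and of any fixed order in $\bp$, thus satisfies
\begin{equation}
|\partial J_T|\le C\,t^{-3i}e^{-y/2},\qquad|\partial L_T|\le C\,t^{-1-3i}e^{-y/2}.
\label{kernel}
\end{equation}
These estimates show that ${\cal L}$ maps ${\cal S}$ into itself. They also show that the right side of (\ref{cont}), evaluated on $\xi(\cdot,T)J_T$, is bounded uniformly in $T$, because $\xi$ vanishes faster than any power of $T$. We may therefore put $\chi=\xi(\cdot,T)$ in (\ref{volterra}) and integrate over $T$ inside $\Lambda$. By (\ref{param}),
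\begin{equation}
\Lambda(\theta)=-\Lambda({\cal L}\theta)\qquad\text{for all }\theta\in{\cal S}.
\label{iterate}
\end{equation}

The operator ${\cal L}$ is a contraction in the norm
$$\|\theta\|=\sup t^{-N-7}e^{\alpha t}\,|\partial_{\bp}^{\le2}\theta|$$
if $\alpha$ is large. Indeed, (\ref{kernel}) and (\ref{decay}) with $j=N+7$ give
\begin{equation}
\|{\cal L}\theta\|\le C\|\theta\|\sup_t\frac1t\int_t^\infty e^{-(\alpha+\sigma/t^2)(T-t)}dT
=C\|\theta\|\sup_t\frac{t}{\sigma+\alpha t^2}\le\frac{C\|\theta\|}{2\sqrt{\sigma\alpha}},
\end{equation}
with $C$ independent of $\alpha$. We choose $\alpha$ so that $\|{\cal L}\theta\|\le\|\theta\|/2$. Since $L_T$ vanishes at $T=t$, the derivatives of ${\cal L}\theta$ of order at most two contain no $t$-derivative of $\theta$. By (\ref{decay}) and (\ref{kernel}) they are bounded by $Ct^N\|\theta\|$, and (\ref{cont}) gives $|\Lambda({\cal L}\theta)|\le C\|\theta\|$. Iterating (\ref{iterate}),
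$$|\Lambda(\theta)|=|\Lambda({\cal L}^{j+1}\theta)|\le C\,2^{-j}\|\theta\|\longrightarrow0.$$
Hence $\Lambda=0$ on ${\cal S}$, for every choice of $p_1$, $p_2$ and $t_1$.

It remains to identify the noise. Let $h(\bk)$ be smooth, with compact support away from the origin, and let $\mu_h$ be the measure on the $\omega$ axis obtained by integrating $h\,d\mu$ over $\bk$. Take $\theta=h(\bp/t)\psi(t)$, with $\psi$ a test function on $(0,T_*)$. Then $\Lambda(\theta)=0$ says that the Fourier transform of $\mu_h$ vanishes on $(0,T_*)$. Applying this to $h(-\bk)$ gives the same on $(-T_*,0)$.

On $|t|<T_*$ the transform is therefore a finite combination of $\delta(t)$ and its derivatives. Multiplying it by a smooth cutoff equal to one near $t=0$, we see that the convolution of $\mu_h$ with a rapidly decreasing function is a polynomial. By (\ref{growth}) this polynomial is absolutely integrable against $(1+\omega^2)^{-1}$, so it is a constant. Thus the transform equals $\nu(h)\delta(t)$ on $|t|<T_*$, for some number $\nu(h)$. Smoothing the triangle function in (\ref{F}) and passing to the limit, we obtain
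\begin{equation}
\int h(\bk)F_T(\omega)\,d\mu=T\,\nu(h)\qquad(T<T_*).
\end{equation}
In particular $\nu$ is a positive measure on $\bk\ne0$. There is no uniform part, so by dominated convergence these statements extend to all rapidly decreasing $h$. For $|t-t'|<T_*$ the correlation is then $\delta(t-t')\int e^{i\bk\cdot(\bx-\bx')}d\nu$, which is white noise.

Up to here we have used only that $Q$ does not depend on $\bv$. Its value now gives
\begin{equation}
\int e^{-k^2R^2}d\nu=\frac{q\hbar G}{R}=\frac{2q\hbar G}{\sqrt\pi}\int_0^\infty e^{-k^2R^2}dk\qquad(0<R<\ell(T_*)).
\end{equation}
A Laplace transform, here in the variable $R^2$, determines its measure from its values on an interval. With isotropy this yields $d\nu=(2q\hbar G/\sqrt\pi)\,d^3k/(4\pi k^2)$. The Fourier transform of $\nu$ is $\sqrt\pi\,q\hbar G/|\bx|$, and we have arrived at (\ref{dnoise}).

\section{The approximate bound and the decoherence time}

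The thought experiments give the bounds only in order of magnitude, and the analytic continuation used above does not tolerate such errors. We therefore ask separately what follows from
\begin{equation}
Q(\ell(T),T,\bv)\le b\qquad\text{for all }T>0,\ |\bv|<v_0,
\label{upper}
\end{equation}
where $0<v_0\le\infty$. Call a mode {\it slow} if $k\ne0$ and $|\omega|<v_0k/4$, and {\it fast} otherwise. Subscripts $s$ and $f$ denote the corresponding parts of $\mu$, $V$, $Q$ and $\Gamma$. We take the size of the body to satisfy
\begin{equation}
R\ge\ell(T),\qquad R^2\ge8\,l_p^2c/v_0.
\label{range}
\end{equation}
[These conditions are very mild. For $R=10^{-10}$ m the first allows times up to $10^{31}$ s.] We shall prove the following.

{\it Under (\ref{upper}) and (\ref{range}) there is a numerical constant $C$ such that
\begin{equation}
\Gamma\le C\,b\,\Big[\Gamma_D+(c/v_0)^{2/3}\,\Gamma_K\Big].
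\label{main}
\end{equation}
For $T\ge\rho/v_0$ this is optimal up to the value of $C$. Suppose in addition that $T\ge4R/v_0$ and that the slow modes carry a fixed part of the uncertainty,
\begin{equation}
Q_s(\ell(T'),T',\bv)\ge a>0\qquad\text{whenever }\ell(T')\ge R,\ |\bv|\le v_0/8.
\label{lower}
\end{equation}
Then $Q(R,T,0)\ge a'$, and for isotropic noise $\Gamma\ge a'\Gamma_D$, where $a'>0$ depends only on $a$ and $b$.}

We shall need the function
\begin{equation}
E_T(\Omega)=\min(T^2,\Omega^{-2})=\int_{1/T}^\infty\frac{2\,dW}{W^3}\;{\bf 1}_{|\Omega|\le W}
\label{E}
\end{equation}
and four elementary properties of $F_T$. These are $F_T\le4E_T$; $F_T\ge0.9\,T^2$ for $|\Omega|\le1/T$; $\int F_T\,d\Omega=2\pi T$; and $F_{jT}\le j^2F_T$ for positive integers $j$. We also note that if $\bv'$ is uniformly distributed in a ball of radius $w$ about the origin, then $x=\bk\cdot\bv'$ has the density
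\begin{equation}
\frac{3}{4kw}\Big(1-\frac{x^2}{k^2w^2}\Big),\qquad|x|<kw.
\label{density}
\end{equation}

We begin with the slow modes. Each of them is seen at zero frequency by some admissible probe, so an average over velocities limits their total weight. Define $T_\kappa$ by $\ell(T_\kappa)=1/\kappa$. Eqn. (\ref{upper}) implies
\begin{equation}
\int_{k\le\kappa}F_{T_\kappa}(\omega-\bk\cdot\bv)\,d\mu\le e\,b\,\hbar G\,\kappa T_\kappa\qquad(|\bv|<v_0).
\label{H}
\end{equation}
Fix $|\bv|\le v_0/8$ and $W\ge1/T_\kappa$, and write $\Omega=\omega-\bk\cdot\bv$. Let $B$ be the set of slow modes with $\kappa/2<k\le\kappa$ and $|\Omega|\le W$. With $w=\min(3v_0/4,\,4W/\kappa)$, every mode in $B$ has $|\Omega|\le kw/2$ and $kw\le4W$.

We average (\ref{H}) over the velocities $\bv+\bv'$ with $|\bv'|\le w$. The density (\ref{density}) is at least $21/(64kw)$ within a distance $kw/4$ of $\Omega$. The event $|\Omega-x|\le1/T_\kappa$ therefore has probability at least
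$$\frac{21}{32}\min\Big(\frac1{kwT_\kappa},\frac14\Big)\ge\frac{21}{128\,WT_\kappa}.$$
So the average of $F_{T_\kappa}$ is at least $T_\kappa/7W$ on $B$, and $\mu(B)\le20\,b\,\hbar G\kappa W$. If $\kappa\le1/\ell(T)$, this holds for every $W\ge1/T$. Inserting it in (\ref{E}) and summing over the shells $\kappa,\kappa/2,\kappa/4,\dots$, we obtain
\begin{equation}
\int_{k\le\kappa}E_T(\omega-\bk\cdot\bv)\,d\mu_s\le80\,b\,\hbar G\,\kappa T\qquad\big(\kappa\le1/\ell(T),\ |\bv|\le v_0/8\big).
\label{lowk}
\end{equation}

For $R\ge\ell(T)$, $|\bv|\le v_0/8$ and every integer $j\ge1$ it follows that
\begin{equation}
\int_{k\le j/R}F_T(\omega-\bk\cdot\bv)\,d\mu_s\le320\,b\,j^4\,\frac{\hbar GT}{R}.
\label{allk}
\end{equation}
When $j/R\le1/\ell(T)$ this is immediate from (\ref{lowk}). Otherwise take an integer $i$ with $j\ell(T)/R\le i\le2j\ell(T)/R$. Using $F_T\le i^6F_{T/i^3}$, and (\ref{H}) with $\kappa=i/\ell(T)$, we bound the integral by $e\,b\,i^4\hbar GT/\ell(T)\le16e\,b\,j^4\hbar GT/R$.

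On the shell $j-1<kR\le j$ we have $e^{-k^2R^2}\le e^{-(j-1)^2}$ and $1-\cos\bk\cdot\bd\le2j^2d^2/\rho^2$. Summing over $j$ gives
\begin{equation}
Q_s(R,T,\bv)\le Cb,\qquad\Gamma_s\le Cb\,\Gamma_D.
\label{slow}
\end{equation}

For the fast modes, probes at rest suffice. Let $P(W)=\int_{|\omega|\le W}e^{-k^2R^2/2}d\mu_f$ and $\ell=\ell(1/W)$. On these modes $e^{-k^2R^2/2}\le e^{1-k^2\ell^2}$. This is evident if $\ell^2\le R^2/2$. Otherwise it follows from
$$k\ell\le\frac{4W\ell}{v_0}=\frac{4l_p^2c}{v_0\ell^2}\le1,$$
where we used (\ref{range}). Eqn. (\ref{upper}) at $T=1/W$ and $\bv=0$ now gives $P(W)\le4bc^2(l_p^2c)^{2/3}W^{4/3}$. By (\ref{E}), for every $\tau>0$,
\begin{equation}
\int e^{-k^2R^2/2}E_\tau(\omega)\,d\mu_f\le12\,b\,c^2\ell(\tau)^2.
\label{fastE}
\end{equation}
Furthermore $e^{-k^2R^2/2}(1-\cos\bk\cdot\bd)\le\min(2d^2/\rho^2,\,k^2d^2/2)$ and $F_T\le4/\omega^2$. For $k\le4|\omega|/v_0$ the product of these two factors is at most $32(d^2/\rho^2)E_{\rho/v_0}(\omega)$. Hence
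\begin{equation}
\Gamma_f\le384\,b\,\Big(\frac{mc}{\hbar}\Big)^2\frac{d^2}{\rho^2}\,\ell(\rho/v_0)^2=384\,b\,(c/v_0)^{2/3}\,\Gamma_K.
\label{fast}
\end{equation}
[For $v_0=\infty$ the fast modes have $k=0$, and $\Gamma_f=0$.] Eqns. (\ref{slow}) and (\ref{fast}) prove (\ref{main}).

Both terms in (\ref{main}) are needed. The noise (\ref{dnoise}) has $\Gamma\asymp\Gamma_D$. For finite $v_0$, consider waves of speed $2v_0$. We take $\bk=\omega{\bf n}/2v_0$, with ${\bf n}$ uniformly distributed on the unit sphere, and the spectrum $c^2(l_p^2c)^{2/3}|\omega|^{1/3}d\omega$. For $v_0=c/2$ this is the K-model. A probe slower than $v_0$ sees each frequency multiplied by a factor between $1/2$ and $3/2$. Therefore $V(0,T,\bv)\asymp c^2\ell(T)^2$, and (\ref{upper}) holds with a numerical $b$. For $T\ge\rho/v_0$, the mean of $\sin^2(\omega T/2)$ over the band $1/2\le k\rho\le1$ is bounded below. By (\ref{sinc}), this band alone contributes an amount $\asymp(c/v_0)^{2/3}\Gamma_K$. The sum of the two noises, taken independent, has $Q(\ell(T),T,\bv)\asymp1$ and attains (\ref{main}) up to a constant.

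We turn to the lower bounds. Let $M\ge2$ be an integer and $0<\epsilon<1$. Put $R'=MR$, define $T'$ by $\ell(T')=R'$, and let $U=\hbar GT'/R'$. Note that $T'\ge M^3T$. We average $V_s(R',T',\bv)$ over the ball $|\bv|\le w=R/2T$, whose radius is at most $v_0/8$. By (\ref{lower}) the average is at least $aU$. We divide the slow modes into four classes.

\begin{enumerate}
\item[1)] $k\le\epsilon/R'$. By (\ref{lowk}) at the duration $T'$, these contribute at most $320\,b\,\epsilon\,U$.

\item[2)] $k>1/R$. By (\ref{allk}) for $R'$ and $T'$, these contribute at most $320\,b\,U\sum_{j>M}j^4e^{-(j-1)^2}$.

\item[3)] $\epsilon/R'<k\le1/R$ and $|\omega|>1/T$. Here $|\omega-\bk\cdot\bv|\ge|\omega|/2$, so that $F_{T'}\le16E_T(\omega)$. By (\ref{lowk}) at the duration $T$, the contribution is at most $1280\,b\,\hbar GT/R\le1280\,b\,U/M^2$.

\item[4)] The remaining set $A$, on which $\epsilon/R'<k\le1/R$ and $|\omega|\le1/T$. By (\ref{density}), the average of $F_{T'}$ on $A$ is at most $2\pi T'\cdot3/(4kw)\le3\pi MTT'/\epsilon$.
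\end{enumerate}

Choose $\epsilon$ and $M$, depending only on $b/a$, so that the first three classes contribute at most $aU/2$. Then
\begin{equation}
\mu(A)\ge\frac{a\,\epsilon}{6\pi M^2}\;\frac{\hbar G}{RT}.
\end{equation}
On $A$ we have $e^{-k^2R^2}F_T(\omega)\ge0.9\,T^2/e$, which gives $Q(R,T,0)\ge a'$. The set $A$ is rotation invariant, and on it $1-\sin(kd)/kd\ge(\epsilon/M)^2d^2/(7\rho^2)$. For isotropic noise this gives $\Gamma\ge a'\Gamma_D$, after decreasing $a'$. The proof is complete.

The case $v_0=\infty$ expresses Galilean relativity. If there is no uniform part, all modes are then slow. The hypotheses also hold in every inertial frame, so the lower bound on $Q$ applies at any velocity. Together with (\ref{slow}) this shows that
\begin{equation}
Q(\ell(T),T,\bv)\asymp1\ \text{ for all }T,\bv\quad\Longleftrightarrow\quad
Q(R,T,\bv)\asymp1\ \text{ for all }T,\bv,\ R\ge\ell(T).
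\label{equiv}
\end{equation}
The implication from right to left is the observation of \cite{BDLS}. The implication from left to right is false for probes at rest, as the family (\ref{family}) shows. For isotropic noise either side implies $\Gamma\asymp\Gamma_D$. Within the range (\ref{range}) the decoherence time is then that of the D-model up to a constant factor, whether or not the noise is white.

\section{Point probes, and comparison with the generalized K-model}

In \cite{K66,FBD,VIP} the bound (\ref{kbound}) is imposed on point probes. For moving probes and a finite $v_0$, its upper half reads
\begin{equation}
V(0,T,\bv)\le b\,c^2\ell(T)^2\qquad\text{for all }T>0,\ |\bv|<v_0.
\label{point}
\end{equation}
The waves considered in the previous section show that this condition can be met. In this section we assume neither isotropy nor (\ref{range}).

Divide (\ref{point}) by $T$ and average over the ball $|\bv|<v_0$. As $T\to\infty$ the right side tends to zero. On the left, $F_T/2\pi T$ is an approximate delta function. For $k\ne0$ the averaged integrand therefore tends to $2\pi$ times the density (\ref{density}), taken at $x=\omega$ and $w=v_0$. This limit is positive for $|\omega|<v_0k$, and Fatou's lemma gives
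\begin{equation}
\mu\{|\omega|<v_0k\}=0.
\label{cone}
\end{equation}
Thus the noise has no modes with phase velocity below $v_0$. From (\ref{point}) at rest we also have $\mu\{|\omega|\le W\}\le bc^2W^2\ell(1/W)^2/0.9$, and so by (\ref{E})
\begin{equation}
\int E_\tau(\omega)\,d\mu\le4\,b\,c^2\ell(\tau)^2\qquad(\tau>0).
\label{pointE}
\end{equation}
We draw four consequences.

\begin{enumerate}
\item[1)] {\it A separable noise which obeys (\ref{point}) and reproduces (\ref{kbound}) at rest is spatially uniform.} Let $d\mu=d\mu_1(\bk)\,d\mu_2(\omega)$. If $\mu_2$ vanished near $\omega=0$, then $V(0,T,0)\le4\int\omega^{-2}d\mu$ would be bounded in $T$ by (\ref{pointE}), contrary to (\ref{kbound}). So $\mu_2\{|\omega|<v_0\kappa\}>0$ for every $\kappa>0$, and (\ref{cone}) forces $\mu_1\{k>\kappa\}=0$. This applies to the separable models of \cite{FBD} with any spatial profile and any correlation length.

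\item[2)] {\it If (\ref{point}) is an equality, the noise is spatially uniform even without separability.} The second $T$-derivative of $V(0,T,\bv)$, taken as a distribution, is twice the Fourier transform of the spectrum seen by the probe. Hence $\int\psi(\omega-\bk\cdot\bv)\,d\mu$ is independent of $\bv$ for every smooth $\psi$ of compact support. By (\ref{cone}), only a bounded set of modes contributes when $|\bv|<v_0/2$. The Laplacian at $\bv=0$ then gives $\int k^2\psi''(\omega)\,d\mu=0$. The frequency distribution of $k^2d\mu$ therefore has a density linear in $\omega$, which must be constant since it is nonnegative. Its weight in $|\omega|\le W$ is at most $(W/v_0)^2\mu\{|\omega|\le W\}=o(W)$ as $W\to0$, so the constant is zero.

\item[3)] {\it The phase variance of a static superposition is bounded in time.} We repeat the derivation of (\ref{fast}), using $k\le|\omega|/v_0$ and (\ref{pointE}). The factor $32$ there becomes $8$, the factor $12$ becomes $4$, and for all $T$
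\begin{equation}
\Gamma\le32\,b\,(c/v_0)^{2/3}\,\Gamma_K.
\label{sat}
\end{equation}

\item[4)] {\it A smaller ceiling applies when the superposition is opened and closed slowly.} Let one branch of a rigid body stay at rest. Let the other follow a path $\bx(t)$ which moves out a distance $d$ at speed $u\le v_0/2$, waits for an arbitrary time, and returns at the same speed. Each leg lasts $\tau=d/u$. The form factor of any mass distribution has modulus at most one. Half the phase variance therefore satisfies $\Gamma_{\rm loop}\le(m^2/2\hbar^2)\int|I|^2d\mu$, where
$$I=\int\big(e^{i\bk\cdot\bx(t)}-1\big)e^{-i\omega t}dt=\frac1\omega\int\bk\cdot\dot\bx\;e^{i\bk\cdot\bx(t)-i\omega t}\,dt.$$
The waiting period does not contribute to the last integral. By (\ref{cone}), $|\bk\cdot\dot\bx|\le|\omega|u/v_0\le|\omega|/2$, so each leg contributes at most $(u/v_0)\min(\tau,4/|\omega|)$. Thus $|I|^2\le64(u/v_0)^2E_\tau(\omega)$, and (\ref{pointE}) gives
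\begin{equation}
\Gamma_{\rm loop}\le128\,b\,\Big(\frac{mc\,\ell(\tau)}{\hbar}\Big)^2\Big(\frac{u}{v_0}\Big)^2.
\label{loop}
\end{equation}
\end{enumerate}

It is instructive to evaluate (\ref{loop}) for the test object of \cite{FBD,VIP}. This is a graphene disk with $m=2.4\times10^{-16}$ kg and $d=10\,\mu$m, for which an exponent larger than $10$ is demanded within $10^{-2}$ s. Take $\tau=10^{-2}$ s, so that $u=10^{-3}$ m/s and $mc\,\ell(\tau)/\hbar\approx6.3\times10^5$. With the nonrelativistic choice $v_0=10^{-3}c$,
\begin{equation}
\Gamma_{\rm loop}<6\times10^{-4}\,b
\end{equation}
for every noise obeying (\ref{point}) and every waiting time.

The criterion of \cite{FBD} is stated for the static exponent (\ref{Gamma}), which treats the superposition as created instantaneously. For this disk $\Gamma_K\approx10^4$, so (\ref{sat}) does not make that exponent small. What (\ref{loop}) shows is that an interferometer operated at ordinary speeds would nevertheless retain almost full visibility. The situation resembles the false loss of coherence discussed by Unruh \cite{Unruh}.

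\section{Summary and concluding remarks}

The ambiguity found in \cite{BDLS} comes from testing the noise only with probes at rest. We showed that the exact K\'arolyh\'azy bound, imposed on moving probes of size $R=\Delta s$, singles out Di\'osi's noise among all isotropic noises without a uniform part. When the bound holds only up to constants, the two original models give the two terms of the optimal estimate (\ref{main}), and only Di\'osi's term grows with time. When all Galilean velocities are admitted, the two bounds are equivalent in the sense of (\ref{equiv}) and fix the decoherence time. For point probes, the same requirement excludes all nontrivial separable noise and imposes the ceiling (\ref{loop}) on the rest. These conclusions use no experimental data. They cover a much larger class of correlations than \cite{VIP}, at the price of the added hypothesis about moving probes.

Several limitations should be kept in mind. We assumed stationary and homogeneous noise and Gaussian probes, and we computed phases along prescribed paths. We used the Newtonian expression for the length of a world line, so $v_0=\infty$ is an idealization. As in both models, we required the noise to reproduce the minimal uncertainty; a noise allowed to exceed it by arbitrary factors is not constrained. Section III needs the bound only for a finite range of durations, but needs it exactly. Sections IV and V tolerate constant factors, but use the bound for all durations, including ones far longer than the age of the universe. Finally, the D-model requires a short-distance cutoff when applied to point particles, and our argument does not supply one. By the result of Section III, any such cutoff in the noise must show up as a departure from the exact bound (\ref{exact}).

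\bigskip

\centerline{\bf REFERENCES}

\end{document}
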